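\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\ds}{{/\kern-3pt/}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
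\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Serre's problem for the invariants of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all systems of binary forms for which the finitely generated
projective modules over the ring of joint invariants are stably free.
For one form of degree $d$, we compute $K_0$ and the negative $K$-groups of this
ring. Over $\C$, stable freeness holds exactly when $d$ is odd or $d\le 4$, while
over $\overline{\Q}$ it holds for all $d$. The proofs use a descent theorem for
Kirwan's blow-ups. For an arbitrary reductive group, this theorem also identifies
the weight two part of $K_0$ of a ring of invariants with a space of nilpotent
functions on the infinitesimal inertia scheme.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}
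By the theorem of Quillen and Suslin, a finitely generated projective module over
a polynomial ring over a field is free. Gubeladze \cite{Gub} proved the same for
normal affine monoid algebras, as Anderson had conjectured. In the language of
invariant theory, his result solves Serre's problem for the ring of invariants of
any representation of a torus.

Kraft asked whether the projective modules over $k[V]^G$ are free, or at least
stably free, when $V$ is a representation of a reductive group $G$ in
characteristic zero (see \cite[\S~1]{Lor1} and \cite{Lor2}). The oldest rings of
this kind are the rings of invariants of binary forms, where $G=\SL_2$. They are
rarely polynomial rings, and presentations are known only in a limited range of
cases (see \cite{BP}).

There are two difficulties in computing their Grothendieck groups. The first is
that the equivariant $K$-theory of $V$ is the representation ring of $G$, so that
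the pull-back $K_0(k[V]^G)\to K_0^G(V)$ records only the rank. The second concerns
the formula of Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}, which
expresses $K_0$ of a graded ring through the cdh cohomology of differential forms.
This cohomology is accessible for the cone over a smooth projective variety. But
the singularities of $V\ds G$ are in general neither isolated nor toric.

In this paper, we compute the required cohomology by comparing $V\ds G$ with the
stack $[V/G]$. The difference between the two is governed by the stabilizers of
positive dimension. This allows us to decide the stable form of Kraft's question
for every representation of $\SL_2$.

\subsection{Main results}\label{sec:MR}
Let $k$ be an algebraically closed field of characteristic zero, and let $V_d$ be
the $\SL_2$-module of binary forms of degree $d$. For a domain $R$, the equality
$K_0(R)=\Z$ means that all finitely generated projective $R$-modules are stably
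free.

\begin{thm}\label{thm:Main-1}
Let $V=V_{d_1}\oplus\cdots\oplus V_{d_n}$ with all $d_i\ge 1$, and let
$R=k[V]^{\SL_2}$. Then $K_0(R)=\Z$ if and only if one of the following holds.
\begin{enumerate}
\item All $d_i$ are at most $2$.
\item One $d_i$ is odd and all the others are equal to $2$.
\item $n=1$ and $d_1=4$.
\item $n=1$ and $k$ is algebraic over $\Q$.
\end{enumerate}
In the cases {\rm (1)--(3)}, the negative $K$-groups of $R$ vanish.
\end{thm}

The role of the ground field is explained by the following computation.

\begin{thm}\label{thm:Main-2}
Let $R_d=k[V_d]^{\SL_2}$ with $d\ge1$. Set $r=0$ if $d$ is odd, and
$r=\lfloor (d-2)/4\rfloor$ if $d$ is even. Then
\[
K_0(R_d)\cong \Z\oplus(\Omega^1_{k/\Q})^{\oplus r},\qquad
K_{-1}(R_d)\cong k^{\oplus r},\qquad K_{-i}(R_d)=0\ \text{ for } i\ge2 .
\]
\end{thm}

Thus the ring of invariants of binary sextics has $K_0=\Z$ over $\overline{\Q}$,
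and $K_0\cong\Z\oplus\Omega^1_{\C/\Q}$ over $\C$.

Our method also gives a formula which holds for every reductive group. Let $V$ be
a representation of such a group $G$ with Lie algebra $\fg$. The {\sl infinitesimal
inertia scheme} $I_V\subset V\times\fg$ is defined by the equations $\xi v=0$.
We grade $k[I_V]^G$ by the degree in $\xi$. Its degree one part is the space of
covariants $\varphi:V\to\fg^*$, modulo those of the form
\begin{equation}\label{eqn:exact}
\varphi(v)(\xi)=\langle\omega(v),\xi v\rangle
\quad\text{for a covariant }\omega:V\to V^*.
\end{equation}
Let $\Nil_1(V,G)$ be the space of nilpotent elements of degree one, and let
$K_0^{(2)}$ denote the weight two eigenspace of the Adams operations.

\begin{thm}\label{thm:Main-3}
For every representation $V$ of a reductive group $G$ over $k$, there is an
isomorphism $K_0^{(2)}(k[V]^G)\cong\Nil_1(V,G)$.
\end{thm}

Read from left to right, this gives a division theorem in invariant theory.

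\begin{cor}\label{cor:Dix}
Suppose that $K_0(k[V]^G)=\Z$, for example that $k[V]^G$ is a polynomial ring.
Let $\varphi:V\to\fg^*$ be a covariant such that $\varphi(v)$ vanishes on the
stabilizer $\fg_v$ for all $v$. Then $\varphi$ is of the form \eqref{eqn:exact}.
\end{cor}

For the adjoint representation, this is the equivariant case of a theorem of
Dixmier \cite{Dix}; see \cite{Pan} for other extensions of his theorem.

Our results concern stable freeness. We do not prove that the stably free modules
in Theorem~\ref{thm:Main-1} are free, and we do not classify the representations
with $K_0=\Z$ for groups other than $\SL_2$.

We now compare these results with earlier work. Kraft's question for finite groups
was studied by Lorenz \cite{Lor2}, and the $K$-regularity of finite quotient
singularities by Satriano and Shen \cite{SS}. It was known that $K_0$ of a normal
cone can grow when one passes from a number field to $\C$ (see \cite{KS} and the
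introduction of \cite{CHWW}). Those examples are cones over curves with
non-rational singularities, whereas the rings $R_d$ have rational singularities.
The low degree Du Bois complexes of generic determinantal varieties were studied
in \cite{KPR}, using a small resolution and Hodge modules. The ideas we borrow are
Kirwan's partial desingularization \cite{Kir2} and the weight estimate in
Teleman's quantization theorem \cite{Tel} (see also \cite{HL}). Torres \cite{Tor}
combined the latter theorem with Koszul complexes to prove Bott vanishing for
smooth quotients of $(\P^1)^n$.

\subsection{Outline of the proofs}\label{sec:Outline}
The cdh cohomology of forms on $V\ds G$ maps to the Hodge cohomology of $[V/G]$,
which is computed by an explicit complex of covariants. We study the cone of this
map. After recalling the required facts in \S~\ref{sec:Prelim}, we show in
\S~\ref{sec:Descent} that the cone satisfies descent for Kirwan's blow-ups. An
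induction on the dimension of the stabilizers then proves
Theorem~\ref{thm:Main-3} in \S~\ref{sec:Wt2}.

For $\SL_2$, two blow-ups suffice. In \S~\ref{sec:Seq}, this yields an exact
sequence whose third term involves only the fixed locus of a maximal torus.
In \S~\ref{sec:Koszul}, we express the Hodge cohomology of the stack through line
bundles on the plane $\P(\fg)$ and on its conic of nilpotent elements. We prove
Theorems~\ref{thm:Main-1} and~\ref{thm:Main-2} in the final section.

\section{Differential forms on quotients and stacks}\label{sec:Prelim}
In this section, we fix our notations, state the results we quote, and define the
three complexes that are compared in the rest of the paper.

\subsection{Assumptions and notations}
Reductive groups need not be connected. A {\sl $G$-space} is a smooth
quasi-projective $k$-scheme $Y$ with an action of a reductive group $G$ and a good
quotient $\pi:Y\to Y\ds G$. We write $\Omega^p$ for forms relative to $k$ and
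$\Omega^p_{/\Q}$ for absolute forms. Polynomial forms on a vector space are graded
so that a linear function $x$ and its differential $dx$ both have degree one.
A subscript $m$ denotes the part of degree $m$, and a subscript $+$ the part of
positive degree.

\subsection{The cdh cohomology of forms}\label{sec:cdh}
We use the following properties of $R\Gamma_{\cdh}(X,\Omega^p)$ for a $k$-variety
$X$ (see \cite{DB} and \cite[\S\S~6, 7]{HJ}).
\begin{enumerate}
\item[(a)] It is the hypercohomology of the Du Bois complex
$\underline{\Omega}^p_X$. This complex has coherent cohomology, commutes with
\'etale base change, and is $\Omega^p_X$ if $X$ is smooth.
\item[(b)] It takes abstract blow-up squares to homotopy Cartesian squares.
\item[(c)] If a finite group $\Gamma$ acts on a smooth quasi-projective variety $S$,
then $R\Gamma_{\cdh}(S/\Gamma,\Omega^p)\simeq R\Gamma(S,\Omega^p_S)^{\Gamma}$.
\item[(d)] The cdh sheaf $\Omega^p_{/\Q}$ has a filtration with graded pieces
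$\Omega^a_{k/\Q}\otimes_k\Omega^{p-a}$, $0\le a\le p$. The piece with $a=0$ is a
quotient.
\end{enumerate}
Property (d) holds on smooth schemes, and hence cdh-locally.

\begin{thm}[{\cite[Theorem~1.2]{CHWW}}]\label{thm:CHWW}
Let $R=k\oplus R_1\oplus\cdots$ be a finitely generated normal graded $k$-algebra
and let $X=\Spec R$. Then
\[
K_0(R)\cong\Z\oplus\bigoplus_{p\ge1}
\frac{H^p_{\cdh}(X,\Omega^p_{/\Q})}{dH^p_{\cdh}(X,\Omega^{p-1}_{/\Q})},\qquad
K_{-i}(R)\cong\bigoplus_{p\ge0}
\frac{H^{p+i}_{\cdh}(X,\Omega^p_{/\Q})}{dH^{p+i}_{\cdh}(X,\Omega^{p-1}_{/\Q})}
\]
for $i\ge1$. The summand indexed by $p$ has Adams weight $p+1$.
\end{thm}

\subsection{Hodge cohomology of quotient stacks}\label{sec:Cartan}
Let $Y$ be a $G$-space and let $Y_\bullet=G^{\bullet}\times Y$ be the nerve of the
action. We set
\[
D^p(Y)=R\Gamma_{\cdh}(Y\ds G,\Omega^p),\qquad
A^p(Y)=R\Gamma_{\cdh}(Y_\bullet,\Omega^p),
\]
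and let $Q^p(Y)$ be the cone of the pull-back $D^p(Y)\to A^p(Y)$. After fixing
injective resolutions on the big cdh site, these complexes are functorial in $Y$.
The pull-back commutes with the de Rham differential $d$.

Since $Y_\bullet$ is smooth, $A^p(Y)$ is the Hodge cohomology of $[Y/G]$. Let
\[
\sC^p_Y=\bigl[\Omega^p_Y\to\Omega^{p-1}_Y\otimes\fg^*\to\cdots\to
\sO_Y\otimes\Sym^p\fg^*\bigr]
\]
be the Cartan complex, placed in degrees $0,\dots,p$. We view its sections as
polynomial functions of $\xi\in\fg$. The differential is the contraction with the
vector field of $\xi$. This complex is the $p$-th derived exterior power of
$\sC^1_Y$. By a theorem of Simpson and Teleman (see \cite[Theorem~2.1]{Tot}),
applied over an affine cover of $Y\ds G$, there is a natural identification
\begin{equation}\label{eqn:Cartan}
A^p(Y)\simeq R\Gamma(Y,\sC^p_Y)^G .
\end{equation}
In particular, all three complexes are the derived global sections of complexes on
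$Y\ds G$ which have coherent cohomology and commute with \'etale base change.

\begin{lem}\label{lem:Base}
Let $H\subset G$ be a reductive subgroup with Lie algebra $\fh$. Let $S$ be a smooth
quasi-projective $H$-variety on which the identity component $H^0$ acts trivially.
Then
\[
Q^p(G\times^HS)\simeq\bigoplus_{a\ge1}
\bigl(R\Gamma(S,\Omega^{p-a}_S)\otimes\Sym^a\fh^*\bigr)^H[-a].
\]
\end{lem}
\begin{proof}
The quotient stack is $[S/H]$, and the Cartan complex of $S$ has zero differential.
So $A^p$ is the same sum taken over $a\ge0$. By \S~\ref{sec:cdh}(c), the complex
$D^p$ maps isomorphically to the summand with $a=0$.
\end{proof}

\section{Descent for Kirwan's blow-ups}\label{sec:Descent}
The goal of this section is Theorem~\ref{thm:Descent}. Its proof reduces to a
statement about linear actions, which we prove first.

\subsection{Removing the null cone}
For a representation $W$ of a reductive group, let $W^\circ$ be the complement of
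the null cone. The next lemma is an instance of Teleman's argument \cite{Tel}. We
include a proof in the form we need.

\begin{lem}\label{lem:Null}
Let $W$ be a representation of a connected reductive group $H$. Then
$A^p(W)_m\to A^p(W^\circ)_m$ is a quasi-isomorphism for all $m>0$.
\end{lem}
\begin{proof}
We use the Hesselink stratification of the null cone
(see \cite{Hes} and \cite[\S\S~12, 13]{Kir1}). Its strata are smooth, and they can
be ordered so that each initial union is closed. A stratum $S$ comes with a
cocharacter $\lambda$ of $H$ and an integer $n>0$. Let $W_i$ and $\fh_i$ be the
weight spaces of $\lambda$. Let $P$ be the parabolic subgroup with Lie algebra
$\fh_{\ge0}$, let $L$ be the centralizer of $\lambda$, and put $\fu=\fh_{>0}$.
There is an $L$-stable open subset $U_n\subset W_n$ such that
$U=U_n\times W_{>n}$ is $P$-stable and $H\times^PU\to S$ is an isomorphism.
For the stratum $\{0\}$, we take $\lambda$ trivial and $n=1$.

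Let $\sN$ be the normal bundle of $S$. The local cohomology along $S$ of a vector
bundle $F$ is concentrated in one degree. It has a functorial exhaustive filtration
with quotients $F|_S\otimes\det\sN\otimes\Sym^j\sN$, $j\ge0$. So it suffices to
show that $R\Gamma(S,\sE)^H_m=0$ for $m>0$, where
\[
\sE=\sC^p_W|_S\otimes\det\sN\otimes\Sym^j\sN .
\]
This complex is the $P$-cohomology of $R\Gamma(U,\sE)_m$. Hence it is enough to
show that
\begin{equation}\label{eqn:Null-0}
\bigl(\Lambda^*\fu^*\otimes\HH^*(U,\sE)_m\bigr)^L=0 .
\end{equation}

Let $\G_m$ act through $s\mapsto(\lambda(s),s^{-n})\in H\times\G_m$, where the second
factor scales $W$. From now on, weights refer to this action. Thus $W_i$ has weight
$i-n$, $\fh_i$ has weight $i$, and $U_n$ is fixed pointwise. An $L$-invariant
element of degree $m$ has weight $nm>0$, and $\fu^*$ has negative weights. So
\eqref{eqn:Null-0} follows if $\HH^*(U,\sE)$ has no positive weights.

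The linear functions on $W_{>n}$ have negative weights. The filtration by the powers
of the ideal of $U_n$ in $U$ is therefore finite in each weight, and it suffices to
show that the cohomology sheaves of $\sE|_{U_n}$ have no positive weights.

For $w\in U_n$, the isomorphism $H\times^PU\cong S$ gives an exact sequence
\[
0\to\fh_{<0}\xrightarrow{\ \xi\mapsto\xi w\ }W_{<n}\to\sN_w\to0 .
\]
So $\sN|_{U_n}$ has negative weights. Moreover, the positive weight part of
$\sC^1_W|_{U_n}=[W^*\to\fh^*]$ is quasi-isomorphic to $\sN^*$. It follows that the
weights of the cohomology of $\sC^p_W|_{U_n}$ are at most the weight of
$\det\sN^*$. This proves the claim on $\sE|_{U_n}$.
\end{proof}

\subsection{Kirwan squares}\label{sec:Kirwan}
We recall the construction of \cite{Kir2}; see \cite{Rei} and \cite{ER} for the
generality used here. Let $Y$ be a non-empty $G$-space with quotient $\pi:Y\to X$.
Let $r(Y)$ be the largest dimension of a stabilizer, and let $Z\subset Y$ be the
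closed set where it is attained. All orbits in $Z$ are closed.

Let $H$ be the stabilizer of $z\in Z$. Write its slice representation as
$F\oplus W$, where $H^0$ acts trivially on $F$ and $W^{H^0}=0$. By Luna's slice
theorem \cite{Luna}, \'etale locally on $X$ near $\pi(z)$, we have
\[
Y=G\times^H(F\times W),\qquad Z=G\times^HF .
\]
In particular, $Z$ is smooth.

Let $Y'$ be the complement of the strict transform of $\pi^{-1}\pi(Z)$ in the
blow-up of $Y$ along $Z$. Let $E\subset Y'$ be the exceptional divisor. In the local
model,
\[
Y'=G\times^H(F\times\widetilde W),\qquad E=G\times^H(F\times\P(W^\circ)),
\]
where $\P(W^\circ)=W^\circ/\G_m$ and $\widetilde W$ is the total space of the
tautological line bundle on it. The scheme $Y'$ is a $G$-space, possibly empty. The
map $Y'\ds G\to X$ is projective, it is an isomorphism away from $Z\ds G$, and the
inverse image of $Z\ds G$ is $E\ds G$.

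If $Y'$ is not empty, then $r(Y')<r(Y)$. Indeed, $H^0$ acts trivially on any
$H^0$-stable line which meets $W^\circ$, so there is no such line.

\begin{thm}\label{thm:Descent}
For each of the functors $\Phi=D^p,A^p,Q^p$, the square
\[
\begin{CD}
\Phi(Y)@>>>\Phi(Y')\\ @VVV @VVV\\ \Phi(Z)@>>>\Phi(E)
\end{CD}
\]
is homotopy Cartesian.
\end{thm}
\begin{proof}
The quotients form an abstract blow-up square, so the assertion holds for $D^p$.
It remains to prove it for $A^p$. The question is \'etale local on $X$, and it is
trivial away from $\pi(Z)$. We can therefore assume that $G=H$ and $Y=F\times W$.
By \eqref{eqn:Cartan}, the square for $H$ is obtained from the square for $H^0$ by
taking invariants under a finite group. So we can assume that $H$ is connected.
By the K\"unneth formula, we can also assume that $F=0$.

We now have $Y=W$, $Z=\{0\}$ and $Y'=\widetilde W$. All four complexes are graded
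in degrees $m\ge0$. If $t$ is a local fiber coordinate on $\widetilde W\to E$, a
form of degree $m$ is $t^m\alpha+t^{m-1}dt\wedge\beta$, where $\alpha,\beta$ are
forms on $E$ and $\beta=0$ when $m=0$.

In degree zero, both vertical arrows are therefore quasi-isomorphisms. In degree
$m>0$, the bottom row is zero, and $A^p(\widetilde W)_m\simeq A^p(W^\circ)_m$
because $W^\circ=\widetilde W\setminus E$. The top arrow is then a quasi-isomorphism
by Lemma~\ref{lem:Null}.
\end{proof}

\section{Weight two and the inertia scheme}\label{sec:Wt2}
In this section, we prove Theorem~\ref{thm:Main-3}. For a closed orbit $O=Gy$, we
have $D^1(O)=0$, and Lemma~\ref{lem:Base} gives $H^1(Q^1(O))=(\fg_y^*)^{G_y}$.

\begin{prop}\label{prop:Q1}
For every $G$-space $Y$, the following hold.
\begin{enumerate}
\item $Q^0(Y)$ is acyclic, and $H^q(Q^1(Y))=0$ for $q\le0$.
\item A class in $H^1(Q^1(Y))$ which vanishes on every closed orbit is zero.
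\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $Y=Z$; this includes the case $r(Y)=0$. \'Etale locally on the
quotient, Lemma~\ref{lem:Base} applies with $S$ affine. It shows that $Q^0$ is
acyclic and that $Q^1$ comes from a sheaf placed in degree one, with local sections
$(\sO(S)\otimes\fh^*)^H$. The restriction to an orbit is the evaluation at a point
of $S$. As $S$ is reduced, both assertions follow.

In general, we use induction on $r(Y)$. The proposition holds for $Z$, $Y'$ and $E$.
Theorem~\ref{thm:Descent} then gives (1) for $Y$, and an injection
\[
H^1(Q^1(Y))\hookrightarrow H^1(Q^1(Y'))\oplus H^1(Q^1(Z)).
\]
Every closed orbit of $Y'$ maps onto a closed orbit of $Y$. Indeed, it either maps
into $Z$, or it lies in $Y'\setminus E=\pi^{-1}(X\setminus\pi(Z))$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-3}]
Let $X=V\ds G$. By Proposition~\ref{prop:Q1}(1), we have $H^q_{\cdh}(X,\sO)=0$ for
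$q>0$. Theorem~\ref{thm:CHWW} and \S~\ref{sec:cdh}(d) therefore give
$K_0^{(2)}(k[V]^G)\cong H^1_{\cdh}(X,\Omega^1)$.

By \eqref{eqn:Cartan}, $H^1(A^1(V))$ is the degree one part of $k[I_V]^G$.
Proposition~\ref{prop:Q1} identifies $H^1_{\cdh}(X,\Omega^1)$ with the subspace of
those $\varphi$ such that $\varphi(v)$ vanishes on $\fg_v$ whenever $Gv$ is closed.
This subspace clearly contains $\Nil_1(V,G)$.

Conversely, let $\varphi$ lie in this subspace and let $(v,\xi)\in I_V(k)$. By
Kempf's theorem \cite{Kem}, there is a cocharacter $\lambda$ such that
$v_0=\lim_{t\to0}\lambda(t)v$ exists and has a closed orbit, and such that the
parabolic subgroup of $\lambda$ contains $G_v^0$. Hence
$\xi_0=\lim_{t\to0}{\rm Ad}(\lambda(t))\xi$ exists and lies in $\fg_{v_0}$. By
invariance, $\varphi(v)(\xi)=\varphi(v_0)(\xi_0)=0$. So $\varphi$ vanishes at all
points of $I_V$ and is nilpotent.
\end{proof}

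Corollary~\ref{cor:Dix} follows, since its hypothesis on $\varphi$ says that the
class of $\varphi$ is nilpotent.

\section{An exact sequence for $\SL_2$}\label{sec:Seq}
From now on, $G=\SL_2$ and $V$ is a representation with $V^G=0$. We put $R=k[V]^G$
and $X=\Spec R$. In this section, we reduce the computation of $K_0(R)$ to the study
of an explicit restriction map.

Let $T$ be the diagonal torus, $\ft$ its Lie algebra and $N$ its normalizer. For
$q\ge1$, we set
\[
H^{p,q}=H^q_{\cdh}(X,\Omega^p),\quad
A^{p,q}=H^q(A^p(V))_+,\quad
B^{p,q}=\bigl(\Omega^{p-q}(V^T)_+\otimes\Sym^q\ft^*\bigr)^N .
\]
The restriction to $V^T\times\ft$ defines a map $\rho^{p,q}:A^{p,q}\to B^{p,q}$.
Note that $A^{p,q}=B^{p,q}=0$ for $q>p$.

\begin{prop}\label{prop:Seq}
For every $p\ge0$, there is an exact sequence
\[
0\to H^{p,1}\to A^{p,1}\xrightarrow{\rho^{p,1}}B^{p,1}\to H^{p,2}\to
A^{p,2}\xrightarrow{\rho^{p,2}}B^{p,2}\to H^{p,3}\to\cdots .
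\]
Its maps commute with $d$ up to sign, where $d:B^{p,q}\to B^{p+1,q}$ is the exterior
derivative on $V^T$.
\end{prop}
\begin{proof}
For a $G$-subspace $Y_0\subset Y$, let $Q^p(Y,Y_0)$ be the homotopy fiber of
$Q^p(Y)\to Q^p(Y_0)$. The Kirwan square of $V$ has $Z=\{0\}$, so
Theorem~\ref{thm:Descent} gives $Q^p(V,0)\simeq Q^p(Y',E)$.

The stabilizers of closed orbits in $Y'$ are proper reductive subgroups of $G$.
Their identity components are thus trivial or conjugate to $T$. A weight vector
lies in $V^\circ$ exactly when its weight is zero. So $(Y')^T$ is the blow-up $S$
of $V^T$ at the origin, and $E^T=\P(V^T)$.

If $V^T\ne0$, the loci of one-dimensional stabilizers in $Y'$ and $E$ are therefore
$G\times^NS$ and $G\times^N\P(V^T)$. Their Kirwan blow-ups have finite stabilizers,
so $Q^p$ vanishes on them by Lemma~\ref{lem:Base} and the slice theorem.
Theorem~\ref{thm:Descent} now gives
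\[
Q^p(Y',E)\simeq Q^p\bigl(G\times^NS,\,G\times^N\P(V^T)\bigr).
\]
If $V^T=0$, both sides are zero. By Lemma~\ref{lem:Base} and the blow-up square of
$V^T$, the right side is also $Q^p(G\times^NV^T,G/N)$. All these identifications are
pull-back maps. We conclude that $G\times^NV^T\to V$ induces
\[
Q^p(V,0)\simeq\bigoplus_{q\ge1}B^{p,q}[-q].
\]

The required sequence is the cohomology sequence of the triangle
$D^p\to A^p\to Q^p$ for the pair $(V,0)$. Here we use that the vertex is a retract
of $X$, so that the relative groups of $D^p$ are $H^{p,q}$ for $q\ge1$. The
description of $d$ follows from the K\"unneth formula for $V^T\times BT$, since $d$
is zero on the Hodge cohomology of $BT$.
\end{proof}

\begin{cor}\label{cor:Crit}
With the above notations, the following hold.
\begin{enumerate}
\item Suppose that $\rho^{q,q}$ is bijective and $\rho^{q+1,q}$ is surjective for
all $q\ge1$. Then $K_0(R)=\Z$ and $K_{-i}(R)=0$ for $i\ge1$.
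\item Suppose that for some $q\ge1$, either $\rho^{q,q}$ is not injective, or
$B^{q+1,q}\ne\im(\rho^{q+1,q})+dB^{q,q}$. Then $K_0(R)\ne\Z$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1), Proposition~\ref{prop:Seq} gives $H^{p,q}=0$ for $q\ge\max(p,1)$.
By \S~\ref{sec:cdh}(d), the same vanishing holds for absolute forms. We conclude by
Theorem~\ref{thm:CHWW}.

For (2), note that Proposition~\ref{prop:Seq} always gives $H^{p,q}=0$ for
$q\ge p+2$. By \S~\ref{sec:cdh}(d), the map $H^p_{\cdh}(X,\Omega^p_{/\Q})\to H^{p,p}$
is therefore surjective. So $K_0(R)/\Z$ surjects onto
$\Gamma_p=H^{p,p}/dH^{p-1,p}$ for each $p\ge1$.

Since $A^{q-1,q}=0$, the group $\Gamma_q$ surjects onto the kernel of $\rho^{q,q}$.
Since $H^{q,q+1}$ is the cokernel of $\rho^{q,q}$, the group $\Gamma_{q+1}$ contains
$B^{q+1,q}/(\im(\rho^{q+1,q})+dB^{q,q})$. This proves (2).
\end{proof}

\section{Koszul complexes on the projective plane}\label{sec:Koszul}
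We now describe the groups $A^{p,q}$ and the maps $\rho^{p,q}$ by sheaves on the
plane $\P=\P(\fg)$ of lines in $\fg$.

Let $C\cong\P^1$ be the conic of nilpotent lines, and let $\sO_C(n)$ be its line
bundle of degree $n$. Thus $\sO_\P(1)|_C=\sO_C(2)$, and the conormal bundle of $C$ is
$\sO_C(-4)$. Line bundles on $\P$ and $C$ have unique $G$-linearizations. Their
invariant cohomology groups are zero, except for the following one-dimensional ones:
\begin{equation}\label{eqn:Inv}
\begin{gathered}
H^0(\P,\sO(n))^G\ \ (n\ge0\text{ even}),\qquad
H^2(\P,\sO(n))^G\ \ (n\le-3\text{ odd}),\\
H^0(C,\sO_C)^G,\qquad H^1(C,\sO_C(-2))^G .
\end{gathered}
\end{equation}

\subsection{The complexes $\sK_m$}
The action of $\fg$ defines a complex $V^*\otimes\sO(-1)\to V^*\otimes\sO$ on $\P$,
in degrees $-1$ and $0$. Let $\sK_m(V)$ be its $m$-th symmetric power. Its term in
degree $-j$ is $\Sym^{m-j}V^*\otimes\Lambda^jV^*\otimes\sO(-j)$. We have
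\[
\sK_m(V'\oplus V'')=\bigoplus_{m'+m''=m}\sK_{m'}(V')\otimes\sK_{m''}(V'').
\]

\begin{lem}\label{lem:Hyper}
For $m,q\ge1$, we have $A^{p,q}_m\cong\HH^{q-p}(\P,\sK_m(V)(p))^G$.
\end{lem}
\begin{proof}
Consider the spectral sequence whose first page is the cohomology of the terms of
$\sK_m(V)(p)$. Its row $H^0$ is $\Gamma(V,\sC^p_V)_m[p]$, and its row $H^1$ is zero.
The row $H^2$ is non-zero only for $j\ge p+3$, that is, in total degrees at most
$-p-1$. It therefore affects only the total degrees at most $-p$.
\end{proof}

\begin{lem}\label{lem:Single}
Let $m\ge1$.
\begin{enumerate}
\item If $d=2l$, then $\sK_m(V_d)$ is locally split. Its non-zero cohomology sheaves
are $\sH^0=\sO(ml)$ and $\sH^{-1}=\sO((m-2)l-1)$.
\item If $d$ is odd, then $\sK_m(V_d)$ has cohomology only in degree zero. The sheaf
$\sH^0$ is a line bundle on the divisor $\frac{d+1}{2}C$, and it has an equivariant
filtration with quotients $\sO_C(md-4i)$, $0\le i\le (d-1)/2$.
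\end{enumerate}
\end{lem}
\begin{proof}
A non-zero element $\xi\in\fg$ has a kernel of dimension at most one on $V_d$.

Let $d=2l$ and identify $\fg$ with $V_2$. The kernel is spanned by $\xi^l$, so the
kernels form the line bundle $\sO(-l)$. Since $V_d$ is self-dual, $\sK_1(V_d)$ has
$\sH^0=\sO(l)$ and $\sH^{-1}=\sO(-l-1)$. We get (1) by taking symmetric powers.

Let $d$ be odd. The determinant $\delta$ of $\xi$ on $V_d$ is a non-zero multiple of
the $\frac{d+1}{2}$-th power of the equation of $C$. Locally, $\sK_1(V_d)$ is
homotopy equivalent to $[\sO\xrightarrow{\delta}\sO]$, and hence so is $\sK_m(V_d)$.
It follows that $\sK_m(V_d)$ resolves $M^{\otimes m}$, where $M=\sH^0(\sK_1(V_d))$.
If $\xi$ is nilpotent and kills $u\in V_1\setminus\{0\}$, then its kernel on $V_d$ is
spanned by $u^d$. So $M|_C=\sO_C(d)$. We get (2) by filtering by the powers of the
ideal of $C$.
\end{proof}

\subsection{Forms of even degree}\label{sec:Even}
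Suppose that all summands of $V$ have even degree. The cohomology sheaves $\sH^{-j}$
of $\sK_m(V)$ are then sums of line bundles, so they have no $H^1$. Writing
$\HH^{-j}=\HH^{-j}(\P,\sK_m(V)(p))$, we get exact sequences
\begin{equation}\label{eqn:Two-row}
H^2(\sH^{-j-2}(p))\to\HH^{-j}\to H^0(\sH^{-j}(p))\to H^2(\sH^{-j-1}(p))\to\HH^{1-j}.
\end{equation}

The fiber of $\sK_m(V)$ at $[\ft]\in\P$ is the complex of forms of degree $m$ on $V$,
with the contraction by a generator of $\ft$. Restriction identifies its cohomology
with the forms on $V^T$. Hence, for $q=p-j\ge1$, the space $B^{p,q}_m$ is the
$N$-invariant part of the fiber of $\sH^{-j}(p)$ at $[\ft]$. Moreover, $\rho^{p,q}$ is
the second arrow of \eqref{eqn:Two-row} followed by the evaluation at $[\ft]$.

The Weyl group acts on the fiber of $\sO(n)$ by $(-1)^n$. By \eqref{eqn:Inv}, the
evaluation map
\begin{equation}\label{eqn:Eval}
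H^0(\P,\sO(n))^G\to\bigl(\sO(n)|_{[\ft]}\bigr)^N
\end{equation}
is bijective unless $n$ is negative and even. In that case, it is the map $0\to k$.

\section{The $K$-theory of invariants of binary forms}\label{sec:Final}
In this section, we prove Theorems~\ref{thm:Main-1} and~\ref{thm:Main-2}. We let
$\tau$ be a coordinate on $\ft$. If $z$ is a coordinate on the line $V_{2l}^T$, the
Weyl group acts by $z\mapsto(-1)^lz$ and $\tau\mapsto-\tau$.

\subsection{Systems with trivial Grothendieck group}

\begin{prop}\label{prop:Good}
Let $V=V'\oplus V''$, where $V''=V_2^{\oplus b}$, and $V'$ is either $V_1^{\oplus a}$
or $V_d$ with $d$ odd. Here $a,b\ge0$. Then $K_0(R)=\Z$ and $K_{-i}(R)=0$ for $i\ge1$.
\end{prop}
\begin{proof}
We check the hypothesis of Corollary~\ref{cor:Crit}(1) in each bidegree $(m',m'')$.
By Lemma~\ref{lem:Single}, the sheaf $\sH^{-j}(\sK_{m''}(V''))$ is a sum of copies of
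$\sO(m''-3j)$, and it is zero for $j>m''$.

Suppose first that $m'=0$, so that $m=m''\ge1$. For $p\ge1$, we have
$H^2(\sH^{-1}(p))=0$. We also have $H^2(\sH^{-2}(p))=0$ unless $(m,p)=(2,1)$. The
summands of $\sH^0(p)$ have non-negative degree, and so do those of $\sH^{-1}(p)$ if
$p\ge2$. By \eqref{eqn:Two-row} and \eqref{eqn:Eval}, the map $\rho^{p,p-1}$ is
surjective for $p\ge2$. Likewise, $\rho^{p,p}$ is surjective, and it is injective if
$(m,p)\ne(2,1)$.

For the remaining case, write $V''=\fg^{\oplus b}$ and use the Killing form. The
covariants $V''\to\fg^*$ of degree two are spanned by the $\langle[\xi,v_i],v_j\rangle$.
These are the contractions of the invariant forms $\langle dv_i,v_j\rangle$. So
$A^{1,1}$ vanishes in this bidegree.

Suppose now that $m'\ge1$. As $(V')^T=0$, the groups $B^{p,q}$ vanish in this
bidegree. We have to show that $\HH^0(\P,\sK(p))^G=0$ for $p\ge1$, where
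$\sK=\sK_{m'}(V')\otimes\sK_{m''}(V'')$. This is clear for odd $m'$, by the action of
$-1\in G$. So let $m'\ge2$.

We claim that $\sH^0(\sK_{m'}(V'))$ is filtered by line bundles on $C$ of degree at
least $2$, and $\sH^{-1}(\sK_{m'}(V'))$ by line bundles of degree at least $-2$. For
$V'=V_d$, this follows from Lemma~\ref{lem:Single}(2), since $m'd-2(d-1)\ge2$. For
$V'=V_1^{\oplus a}$, the complex is a sum of derived tensor products of sheaves
$\sO_C(m_i)$ with $\sum m_i=m'$. Such a product has $\sH^0=\sO_C(m')$, and its
$\sH^{-1}$ is filtered by copies of $\sO_C(m'-4)$. This proves the claim.

The summands of $\sH^0$ and $\sH^{-1}$ of $\sK_{m''}(V'')$ have degrees at least $0$
and $-4$ on $C$, respectively. By the K\"unneth formula, $\sH^0(\sK)(p)$ is filtered
by line bundles on $C$ of degree at least $2+2p$, and $\sH^{-1}(\sK)(p)$ by line
bundles of degree at least $2p-2$. By \eqref{eqn:Inv}, we get
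\[
H^0(\sH^0(\sK)(p))^G=H^1(\sH^{-1}(\sK)(p))^G=0 .
\]
The cohomology of $\sK$ is supported on a curve, so no other group contributes to
$\HH^0$.
\end{proof}

\subsection{One form}

\begin{proof}[Proof of Theorem~\ref{thm:Main-2}]
For odd $d$, the theorem is contained in Proposition~\ref{prop:Good}. Let $d=2l$, and
put
\[
\Sigma=\{q\mid 1\le q\le l-2,\ q\equiv l \bmod 2\}.
\]
This set has $r$ elements. For $m,q\ge1$, the integer $n=(m-2)l+q$ is negative and
even exactly when $m=1$ and $q\in\Sigma$.

We compute $\rho^{p,q}$ in degree $m$ by Lemma~\ref{lem:Single}(1) and
\S~\ref{sec:Even}. Its source and target are zero unless $p\in\{q,q+1\}$. For
$p=q+1$, it is the map \eqref{eqn:Eval} for $\sO(n)$. For $p=q$, we have
$(\HH^1)^G=A^{q,q+1}_m=0$. So \eqref{eqn:Two-row} and \eqref{eqn:Eval} give an exact
sequence
\[
0\to A^{q,q}_m\xrightarrow{\rho^{q,q}}B^{q,q}_m\to H^2(\P,\sO(n-1))^G\to0 .
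\]

In both cases, the map is injective. Its cokernel is one-dimensional if $n$ is
negative and even, and is zero otherwise. By Proposition~\ref{prop:Seq}, the only
non-zero groups $H^{p,s}$ with $s\ge1$ are
\[
H^{q,q+1}=k\cdot z\tau^q\quad\text{and}\quad H^{q+1,q+1}=k\cdot dz\,\tau^q
\qquad(q\in\Sigma),
\]
and $d$ maps the first isomorphically onto the second.

These groups lie in cohomological degrees $s\ge2$ which all have the same parity.
So the spectral sequence of the filtration in \S~\ref{sec:cdh}(d) degenerates. For
$s\ge1$, the group $H^s_{\cdh}(X,\Omega^p_{/\Q})$ is therefore zero unless
$s-1\in\Sigma$ and $p\ge s-1$. For $s-1\in\Sigma$, we get
$H^s_{\cdh}(X,\Omega^{s-1}_{/\Q})=H^{s-1,s}\cong k$ and an exact sequence
\[
0\to\Omega^1_{k/\Q}\otimes_kH^{s-1,s}\to H^s_{\cdh}(X,\Omega^s_{/\Q})\to H^{s,s}\to0 .
\]
The subgroup $dH^s_{\cdh}(X,\Omega^{s-1}_{/\Q})$ of the middle term maps isomorphically
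onto $H^{s,s}$. The quotient by this subgroup is thus $\Omega^1_{k/\Q}$. The theorem now
follows from Theorem~\ref{thm:CHWW}.
\end{proof}

\subsection{Two forms}

\begin{prop}\label{prop:Bad}
Let $V=V_a\oplus V_b$ with $a,b\ge1$. Then $K_0(R)\ne\Z$ in each of the following
cases.
\begin{enumerate}
\item $a$ and $b$ are odd, and $(a,b)\ne(1,1)$.
\item $a$ and $b$ are even, and $(a,b)\ne(2,2)$.
\item $a$ is odd, and $b\ge4$ is even.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Corollary~\ref{cor:Crit}(2). For the first two cases, we work in bidegree
$(1,1)$. Put $J_q=(V_a^*\otimes V_b^*\otimes\Sym^q\fg^*)^G$. We view $\alpha\in J_q$ as
a family of bilinear forms $\alpha_\xi(v,v')$. Its invariance implies that
\begin{equation}\label{eqn:Bil}
\alpha_\xi(\xi v,v')+\alpha_\xi(v,\xi v')=0 .
\end{equation}
An invariant $1$-form of bidegree $(1,1)$ and of degree $q$ in $\xi$ can be written as
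$\alpha_\xi(dv,v')+\beta_\xi(v,dv')$ with $\alpha,\beta\in J_q$. By \eqref{eqn:Bil}, its
contraction is
\begin{equation}\label{eqn:Contr}
(\alpha-\beta)_\xi(\xi v,v') .
\end{equation}

In case (1), we have $V^T=0$, so it suffices to show that $A^{q,q}\ne0$ for some
$q\ge1$. By \eqref{eqn:Contr}, the dimension of $A^{q,q}$ is at least
$\dim J_q-\dim J_{q-1}$. Put $s_0=|a-b|/2$ and $s_1=(a+b)/2$. Then
\[
V_a\otimes V_b=\bigoplus_{s_0\le s\le s_1}V_{2s},\qquad
\Sym^q\fg^*=\bigoplus_{0\le s\le q,\ s\equiv q\ (2)}V_{2s}.
\]
Take $q=s_1-1\ge1$. The number $q-s_0=\min(a,b)-1$ is even and non-negative, so
$\dim J_q-\dim J_{q-1}=1$.

In case (2), write $a=2l$ and $b=2l'$, and take $q=l+l'-2\ge1$. Let $z$ and $z'$ be
coordinates on $V_a^T$ and $V_b^T$. In bidegree $(1,1)$, the space $B^{q+1,q}$ has the
basis $z'dz\,\tau^q$, $z\,dz'\,\tau^q$, and $dB^{q,q}$ is spanned by $d(zz')\tau^q$.

Suppose that the contraction \eqref{eqn:Contr} is zero. By \eqref{eqn:Bil}, the tensor
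$(\alpha-\beta)_\xi$ then lies in the tensor product of the kernels of $\xi$ on
$V_a^*$ and $V_b^*$. So $\alpha-\beta$ is a section of $\sO(q-l-l')=\sO(-2)$, and
hence $\alpha=\beta$. The form is thus the exterior derivative of $\alpha$. It follows
that in this bidegree, the image of $\rho^{q+1,q}$ lies in the proper subspace
$dB^{q,q}$.

In case (3), write $b=2l$, take $q=l-1\ge1$, and work in bidegree $(2,1)$. The group
$B^{q,q}$ vanishes in this bidegree. Let $\sK=\sK_2(V_a)\otimes\sK_1(V_b)$. Its
cohomology is supported on a curve, so $H^1(\sH^{-1}(\sK)(q))$ injects into
$\HH^0(\P,\sK(q))$. By Lemma~\ref{lem:Single}, we have
$\sH^{-1}(\sK)(q)=\sH^0(\sK_2(V_a))\otimes\sO_\P(-2)$. This sheaf is filtered by line
bundles on $C$ of degrees $-2,2,6,\dots,2a-4$, each occurring once. By \eqref{eqn:Inv},
its first cohomology has a non-zero invariant. So $\rho^{q,q}$ is not injective.
\end{proof}

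\begin{exm}
For $V=V_1\oplus V_3$, the ring $R$ is the ring of covariants of the binary cubic.
In a bidegree $(m',m'')$ with $m',m''\ge1$, the Koszul complex has
$\sH^0=\sO_C(m'+3m'')$ and $\sH^{-1}=\sO_C(m'+3m''-8)$. So $A^{p,p}$ is zero, except for
one dimension with $p=m'=m''=1$. As $V^T=0$, we get $K_0(R)\cong\Z\oplus k$. Under
Theorem~\ref{thm:Main-3}, the summand $k$ is spanned by the Jacobian of the linear form
and the cubic, viewed as a covariant with values in $V_2\cong\fg^*$.
\end{exm}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}]
Proposition~\ref{prop:Good} gives the asserted vanishing in cases (1) and (2), and
Theorem~\ref{thm:Main-2} settles the case $n=1$. It remains to show that (1) or (2)
holds if $n\ge2$ and $K_0(R)=\Z$.

For $i\ne j$, the ring of invariants of $V_{d_i}\oplus V_{d_j}$ is a retract of $R$.
So its Grothendieck group is $\Z$. By parts (2) and (3) of Proposition~\ref{prop:Bad},
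every even $d_i$ is equal to $2$. By part (1), either at most one $d_i$ is odd, or all
the odd $d_i$ are equal to $1$. Hence $V$ is of type (1) or (2).
\end{proof}

\end{document}
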